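\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title[Steklov spectral gaps and total curvature]{Steklov spectral gaps under integral curvature constraints and with fixed boundary geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

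\begin{abstract}
We bound the Steklov eigenvalues of a compact manifold in terms of the intrinsic geometry of its boundary and a single number $\cK$: the sum of the $L^1$ norms of the negative parts of the Ricci curvature and of the boundary mean curvature. The constants in the basic inequality are absolute, and neither the volume nor the topology of the interior enters. The bound has the optimal order. On any manifold of dimension $n\geq3$, with prescribed boundary metric and volume and with $\cK\leq K$, the supremum of the $k$-th eigenvalue is comparable to $k^{1/(n-1)}+K$ for $k\geq2$ and large $K$. For Euclidean domains we obtain a Weyl-type upper bound whose only correction term is the average of the negative part of the mean curvature.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how much curvature is needed to produce a large Steklov spectral gap when the geometry of the boundary is prescribed. Throughout, $(M,g)$ is a smooth, compact, connected Riemannian manifold of dimension $n$ with nonempty boundary $\Sigma$ and outward unit normal $\nu$. Its \emph{Steklov eigenvalues} are the numbers $\sigma$ for which the problem
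\begin{equation*}
\begin{cases}
\Delta u=0&\text{in }M,\\
\partial_\nu u=\sigma u&\text{on }\Sigma
\end{cases}
\end{equation*}
has a nonzero solution. We list them with multiplicity as $0=\sigma_1<\sigma_2\leq\sigma_3\leq\cdots$, so that $\sigma_2$ is the spectral gap. See \cite{CGGS} for a survey.

On an orientable surface of genus $\gamma$ one has $\sigma_k|\Sigma|\leq C(k+\gamma)$ \cite{Ha}. Nothing of this kind survives in higher dimensions. Colbois, El Soufi and Girouard \cite{CEG2} made $\sigma_2$ arbitrarily large without changing the metric on $\Sigma$. Cianci and Girouard \cite{CiG}, using a construction of Bleecker \cite{Bl}, kept the volume fixed as well. They assumed that $n\geq4$ and that $\Sigma$ carries a suitable unit Killing field, and they left the case $n=3$ open.

One would like to know which geometric quantity is forced to blow up in such examples. The known upper bounds involve the conformal class of $M$ \cite{CEG1,Ha}, the distortion of $\Sigma$ in $M$ \cite{CG}, or pointwise control of the curvature of $M$ and of the second fundamental form of $\Sigma$ \cite{WX,Ka,PS,Xi,CGH}. We show that it suffices to control one integral. Let $\Ric_-(x)\geq0$ be the negative part of the smallest eigenvalue of the Ricci tensor at $x$. Let $H$ be the mean curvature of $\Sigma$, normalized to equal $n-1$ for the unit ball, and let $H_-=\max(-H,0)$. The \emph{total negative curvature} of $g$ is
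\[
\cK(g)=\int_M\Ric_-+\int_\Sigma H_-.
\]
For a hyperbolic surface with geodesic boundary this is $2\pi|\chi(M)|$, and in our results it plays the role of the genus.

\begin{theorem}\label{thm:main}
Let $n\geq3$, let $g_\Sigma$ be any Riemannian metric on $\Sigma$, and let $V>0$. There are constants $c,C,K_0>0$ such that, for all $k\geq2$ and $K\geq K_0$,
\[
c\bigl(k^{\frac1{n-1}}+K\bigr)\leq
\sup\bigl\{\sigma_k(M,g): g|_\Sigma=g_\Sigma,\ \vol(M,g)=V,\ \cK(g)\leq K\bigr\}
\leq C\bigl(k^{\frac1{n-1}}+K\bigr).
\]
The upper bound holds for all $K\geq0$ and without the volume constraint, and $C$ depends only on $(\Sigma,g_\Sigma)$.
\end{theorem}

Thus, along any family with fixed boundary metric and large gap, the total negative curvature grows at least linearly in the gap. This rate is attained on every manifold. In particular, the conclusion of \cite[Theorem 1.1]{CiG} holds in dimension three and for every boundary metric. The exponent $1$ in $\cK$ should be contrasted with the usual comparison theory for integral Ricci curvature, which requires $L^p$ bounds with $p>n/2$ \cite{Ga,PW}.

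The upper bound comes from the following inequality, which is the central result of the paper. It is a higher-order inequality of Buser type \cite{Bu}, in which the isoperimetric data are taken on the boundary alone. We write $\Per(D)$ for the perimeter of a set $D\subset\Sigma$ in the induced metric.

\begin{theorem}\label{thm:buser}
Let $n\geq2$ and $k\geq1$. Let $D_1,\dots,D_N\subset\Sigma$ be disjoint sets of finite perimeter with total measure $m>0$, and suppose that $|D_i|\leq m/(8k)$ for every $i$. Then
\[
\sigma_{k+1}(M,g)\leq\frac1m\Bigl(64\pi\sum_{i=1}^N\Per(D_i)+1024\,\cK(g)\Bigr).
\]
\end{theorem}

The constants are not optimized, but they do not depend on the dimension. The next theorem replaces the isoperimetric term by conformal data.

\begin{theorem}\label{thm:conformal}
For each $n\geq3$ there is a constant $C_n$ such that the inequality
\[
\sigma_k(M,g)\leq C_n\Bigl(\frac{k+\cV}{|\Sigma|}\Bigr)^{\frac1{n-1}}+C_n\frac{\cK(g)}{|\Sigma|}\qquad(k\geq1)
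\]
holds in each of the following cases.
\begin{enumerate}[\rm(a)]
\item The metric $g|_\Sigma$ is conformal to a metric of volume $\cV$ with $\Ric\geq-(n-2)$.
\item $(M,g)$ is conformal to a domain in a complete manifold with $\Ric\geq0$, and $\cV=0$.
\end{enumerate}
\end{theorem}

Applying (a) with the uniformization theorem, and (b) with $M\subset\R^n$, gives the following.

\begin{corollary}\label{cor}
Every compact connected three-manifold with boundary satisfies
\[
\sigma_k\leq C\sqrt{\frac{k+b_1(\Sigma)}{|\Sigma|}}+C\,\frac{\cK(g)}{|\Sigma|},
\]
where $b_1$ is the first Betti number and $C$ is an absolute constant. Every smooth bounded domain in $\R^n$, $n\geq3$, satisfies
\[
\sigma_k\leq C_n\Bigl(\frac k{|\Sigma|}\Bigr)^{\frac1{n-1}}+\frac{C_n}{|\Sigma|}\int_\Sigma H_-.
\]
\end{corollary}

For Euclidean domains, the bound $\sigma_k|\Sigma|^{1/(n-1)}\leq C_nk^{2/n}$ is proved in \cite{CEG1}. The exponent $1/(n-1)$ of Weyl's law was obtained in \cite{PS}, with an additive constant that depends on pointwise curvature bounds and on the width of a tubular neighborhood. By Corollary \ref{cor}, no additive constant is needed for mean convex domains.

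\begin{remark}
The boundary term in $\cK$ cannot be dropped. On $\mathbb T^{n-1}\times[-T,T]$, $n\geq3$, consider the metric $dt^2+A^{2/(n-1)}g_{\rm flat}$ with $A=1+T^2-t^2$. The boundary metric does not depend on $T$, and $\Ric\geq0$ because $A$ and $A^{1/(n-1)}$ are concave. Let $u$ have Dirichlet energy one. Each slice $u(\cdot,t)$ is within $(\int dt/A)^{1/2}$ of both boundary values of $u$ in $L^2(\mathbb T^{n-1})$, and some slice has flat Dirichlet energy at most $1/(2T)$. Since $\int dt/A\to0$, it follows that $\sigma_2\to\infty$ as $T\to\infty$.
\end{remark}

Our test functions are modelled on the inverse mean curvature flow of Huisken and Ilmanen \cite{HI}. This flow has been used to bound capacities by Bray and Miao \cite{BM} and by Freire and Schwartz \cite{FS}. Along a smooth flow $\Gamma_t$ one has
\[
\frac d{dt}\int_{\Gamma_t}H\leq\int_{\Gamma_t}H+\int_{\Gamma_t}\frac{\Ric_-}{H},
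\]
and $H^{-1}dA\,dt$ is the volume element. This explains the $L^1$ norm. We start from a thin body lying along a subset of $\Sigma$ and let $\Sigma$ act as an outer obstacle, as in the work of Xu \cite{Xu}. The flow then meets $\Sigma$ tangentially, so that only the mean curvature of $\Sigma$ matters. The theory of weak flows is not used in the proofs. In Section \ref{sec:cutoff} we replace the flow by a nonlocal capillary problem with smooth solutions. The resulting functions need not have disjoint supports, and in Section \ref{sec:upper} we convert them into eigenvalue bounds by a probabilistic argument. The lower bound in Theorem \ref{thm:main} is proved in Section \ref{sec:lower}.

\section{Cutoff functions under integral curvature bounds}\label{sec:cutoff}

This section is devoted to the analytic estimate on which all the upper bounds rest. Let $\Omega$ be a compact Riemannian manifold with smooth boundary, not necessarily connected. We write $\II(Y,Y)=\langle\nabla_Y\nu,Y\rangle$ and $H=\tr\II$, where $\nu$ points out of $\Omega$.

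\begin{proposition}\label{prop:cutoff}
Partition the components of $\partial\Omega$ into two sets $\Gamma$ and $S$, and let $\tau\geq0$. There is $U\in H^1(\Omega)$, with $0\leq U\leq1$ and $U=1$ on $\Gamma$, such that
\begin{gather}
\tau\int_\Omega U+\int_SU\leq|\Gamma|,\label{eq:mass}\\
\frac14\int_\Omega|\nabla U|^2\leq\int_\Omega\Ric_-+\int_\Gamma H_--\int_SUH+2\tau|\Gamma|.\label{eq:energy}
\end{gather}
\end{proposition}

We need the solvability of the capillary problem with positive gravity. This is classical; see \cite{Ko} for Euclidean domains and \cite{LW} for manifolds. We include Korevaar's gradient estimate in the form that we use.

\begin{lemma}\label{lem:capillary}
Let $\delta>0$. Let $\beta(x,t)$ be a smooth function on $\partial\Omega\times\R$ with $b=\sup|\beta|<1$, $\partial_t\beta\leq0$, and $t\beta<0$ for large $|t|$. For each $F\in C^\infty(\Omega)$ there is a unique $u\in C^\infty(\Omega)$ such that $X=\nabla u/\sqrt{\delta^2+|\nabla u|^2}$ satisfies
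\[
\dv X=\delta u+F\quad\text{in }\Omega,\qquad\langle X,\nu\rangle=\beta(x,u)\quad\text{on }\partial\Omega.
\]
The map $F\mapsto u$ is continuous from $C^\infty(\Omega)$ to $C^2(\Omega)$.
\end{lemma}

\begin{proof}
After rescaling $u$ we have $X=\Theta\nabla u$, with $\Theta=(1+|\nabla u|^2)^{-1/2}$, and $\dv X=\Psi(x,u)$, with $\Psi=\delta^2t+F(x)$. Uniqueness follows by testing the difference of two equations with the difference of the solutions. The linearized problem is invertible. The implicit function theorem therefore gives the continuity statement, as well as openness in the continuity method for the data $(\lambda F,\lambda\beta)$, $0\leq\lambda\leq1$. The maximum principle bounds $|u|$. Once $|\nabla u|$ is bounded, the problem is a uniformly elliptic conormal problem and all higher estimates follow \cite[Chapter 10]{LU}.

To bound the gradient, let $G\subset\Omega\times\R$ be the graph of $u$. It has unit normal $\xi=(-X,\Theta)$ and shape operator $A=\nabla\xi$. Extend $\beta\nu$ to a smooth vector field $Z$ on $\Omega\times\R$ with $|Z|\leq b$. Let $\varphi=1+\alpha d$, where $d\geq0$ is smooth and equals the distance to $\partial\Omega$ near $\partial\Omega$. Put
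\[
Q=\max_G\frac{\varphi+\langle Z,\xi\rangle}{\Theta}\geq\frac{1-b}{\min\Theta}.
\]
The function $J=\varphi+\langle Z-Q\partial_t,\xi\rangle$ has maximum $0$ on $G$, attained at some point $p$.

Suppose that $p\in\partial G$. There $\varphi=1$ and $\langle\nu,\xi\rangle=-\beta$. Hence the tangential part of $Z-Q\partial_t$ is $Y=\beta\nu-Q\partial_t+\xi$, which is orthogonal to $\nu$ and so is tangent to $\partial G$. Differentiating the boundary condition along $Y$ gives $\langle AY,\nu\rangle=Q\,\partial_t\beta+O(1)\leq C$. Differentiating $J$ along the outward vector $\nu+\beta\xi$ then gives
\[
0\leq-\alpha(1-b^2)+C,
\]
with $C$ independent of $\alpha$ and $Q$. We fix $\alpha$ so large that this is impossible.

Thus $p$ is an interior point. The Codazzi equation gives $\Delta_G\xi=-|A|^2\xi-\nabla^G\Psi+O(1)$, and the $\partial_t$ component of the last term is $O(\Theta)$. Moreover $\langle\nabla^G\Psi,\partial_t\rangle=\delta^2+O(\Theta)$, and $Q\Theta\leq C$ at $p$. Therefore
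\[
0\geq\Delta_GJ(p)\geq\varphi|A|^2+\delta^2Q-C(1+|A|),
\]
which bounds $Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cutoff}]
We construct smooth approximations depending on a small parameter $\delta\in(0,1)$. The symbols $O$ and $o$ refer to $\delta\to0$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$.

Fix a smooth nondecreasing function $\omega$ with $\omega=0$ on $(-\infty,0]$ and $\omega=1$ on $[1,\infty)$. Let $d$ be the distance to $\Gamma$, and let $L=1+\tau+\max|\Delta d|$, where the maximum is over a fixed collar of $\Gamma$. Choose a smooth function $0\leq f_0\leq L$ that equals $L$ where $d\leq\delta$ and vanishes where $d\geq2\delta$. Set
\[
\lambda=\frac{2+\tau/\delta}{\delta},\qquad c=\frac{\lambda}{\sqrt{\delta^2+\lambda^2}}<1,
\]
and choose $\theta\geq\delta^{-2}$ so large that $b=\tanh\theta$ satisfies $b^2>c$. Define
\[
\beta(x,t)=b\tanh\bigl(\theta(\psi(x)-t)\bigr),\qquad\psi=2\text{ on }\Gamma,\quad\psi=-1\text{ on }S.
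\]
Finally, let $P=e^{\delta\Delta}$ be the Neumann heat operator of $\Omega$.

\smallskip
\noindent\emph{Step 1: a fixed point.}
Given $w\in L^1(\Omega)$ with $w\geq0$, put $f=f_0+\frac12P^2w$ and solve
\begin{equation}\label{eq:pde}
\dv X=\delta u+\tau-f,\qquad\langle X,\nu\rangle=\beta(x,u),\qquad X=\frac{\nabla u}{W},\quad W=\sqrt{\delta^2+|\nabla u|^2}.
\end{equation}
Let $U=\omega(u)$ and $\Phi(w)=\langle\nabla U,X\rangle\geq0$. On $S$ we have $\beta\leq-b^2$ wherever $u\geq0$. Testing \eqref{eq:pde} with $U$ and using $uU\geq0$ gives
\[
\int_\Omega\Phi(w)+\tau\int_\Omega U+b^2\int_SU\leq|\Gamma|+\int_\Omega f_0+\frac12\int_\Omega w.
\]
So $\Phi$ preserves the closed convex subset $\{w\geq0,\ \int w\leq2|\Gamma|+2\int f_0\}$ of $L^1(\Omega)$. Since $P$ is smoothing, Lemma \ref{lem:capillary} shows that $\Phi$ is continuous on this set and has relatively compact image. By Schauder's theorem it has a fixed point. From now on $w=\langle\nabla U,X\rangle$, and
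\begin{equation}\label{eq:mass-delta}
\frac12\int_\Omega w+\tau\int_\Omega U+b^2\int_SU\leq|\Gamma|+O(\delta).
\end{equation}

\smallskip
\noindent\emph{Step 2: $u\geq1$ on $\Gamma$.}
First, $u\geq-1-\tau/\delta$. Indeed, at an interior minimum below this level we would have $\dv X<0$, and at a boundary minimum below this level we would have $\langle X,\nu\rangle>0$.

Now compare $u$ with $v=1-\lambda d$ on the collar $\{d\leq\delta\}$. We have $v\leq u$ where $d=\delta$. Suppose that $v-u$ has a positive maximum, so that $u<1$ at the maximum point. If this point is interior, then $\nabla u=\nabla v$ and $\nabla^2u\geq\nabla^2v$ there, so $\dv X\geq-c\Delta d\geq1+\tau-L$. This contradicts \eqref{eq:pde}. If the point lies on $\Gamma$, then $\nabla u$ is normal to $\Gamma$ and $\partial_\nu u\leq\lambda$, so $\langle X,\nu\rangle\leq c$. This contradicts $\beta\geq b^2$. Hence $u\geq v$. In particular, $U=1$ and $\omega'(u)=0$ on $\Gamma$.

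\smallskip
\noindent\emph{Step 3: an integral identity.}
The endomorphism $\nabla X=W^{-1}(I-X\otimes X)\nabla^2u$ is the product of a positive definite and a symmetric endomorphism, so its eigenvalues are real. Since $|X|\leq1$, the field $Z=(\dv X)X-\nabla_XX$ satisfies
\[
\dv Z=(\dv X)^2-\tr\bigl((\nabla X)^2\bigr)-\Ric(X,X)\leq(\dv X)^2+\Ric_-.
\]
From $|X|^2=1-\delta^2/W^2$ we get $\langle\nabla u,\nabla_XX\rangle=-X(\delta^2/W)$. The divergence theorem for $UZ$ now gives
\begin{equation}\label{eq:identity}
-\int_\Omega w\dv X\leq\int_\Omega U(\dv X)^2+\int_\Omega\Ric_-+\int_\Omega\omega'(u)X\Bigl(\frac{\delta^2}W\Bigr)-\int_{\partial\Omega}U\langle Z,\nu\rangle.
\end{equation}
We estimate the terms in turn. Put $y=\|Pw\|$. Since $0\leq u\leq1$ wherever $w\neq0$, and $P$ is self-adjoint,
\begin{equation}\label{eq:term1}
-\int_\Omega w\dv X\geq\frac{y^2}2-\tau\int_\Omega w-O(\delta).
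\end{equation}

Next, write $\dv X=z-F$, with $z=\delta(u-2)_+$ and $F=f-\tau-\delta\min(u,2)$. On the boundary, $\beta\leq0$ wherever $z>0$. Testing \eqref{eq:pde} with $z$ therefore gives $\int z(z-F)\leq0$. As $U=1$ wherever $z>0$, it follows that $\int U(z-F)^2\leq\int UF^2$. Where $U>0$ we have $F^2\leq f^2+(\tau+2\delta)^2$. Also $\|f\|\leq y/2+\|f_0\|$. Hence
\begin{equation}\label{eq:term2}
\int_\Omega U(\dv X)^2\leq\Bigl(\frac y2+O(\sqrt\delta)\Bigr)^2+\tau^2\int_\Omega U+O(\delta).
\end{equation}

The third term on the right of \eqref{eq:identity} equals
\begin{equation}\label{eq:term3}
-\int_\Omega\frac{\delta^2}W\bigl(\omega'(u)\dv X+\omega''(u)\langle\nabla u,X\rangle\bigr)+\int_{\partial\Omega}\frac{\delta^2}W\omega'(u)\beta=O(\delta).
\end{equation}
Here we used that $W\geq\max(\delta,|\nabla u|)$, that $|\dv X|\leq f+\tau+1$ wherever $\omega'(u)\neq0$, and that $\int f=O(1)$.

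On the boundary write $X=Y+\beta\nu$, with $Y$ tangent to $\partial\Omega$ and $\beta=\beta(x,u(x))$. Then
\begin{align*}
\dv X&=\dv_{\partial\Omega}Y+H\beta+\langle\nabla_\nu X,\nu\rangle,\\
\langle\nabla_XX,\nu\rangle&=Y(\beta)-\II(Y,Y)+\beta\langle\nabla_\nu X,\nu\rangle.
\end{align*}
An integration by parts on $\partial\Omega$ gives
\[
-\int_{\partial\Omega}U\langle Z,\nu\rangle=-\int_{\partial\Omega}UH\beta^2+\int_{\partial\Omega}U\bigl(2Y(\beta)-\II(Y,Y)\bigr)+\int_{\partial\Omega}\beta\,\omega'(u)Y(u).
\]
We have $Y(u)=W|Y|^2\geq\delta|Y|^2$. The last integral is nonpositive, because $\omega'(u)=0$ on $\Gamma$, and $\beta<0$ on $S$ wherever $\omega'(u)\neq0$. Let $\Lambda=\max|\II|$. Since $\partial_t\beta\leq-\theta(b^2-\beta^2)$ and $|Y|^2\leq1-\beta^2$,
\[
2Y(\beta)-\II(Y,Y)\leq|Y|^2\bigl(\Lambda-2\theta\delta(b^2-\beta^2)\bigr)\leq\Lambda\Bigl(1-b^2+\frac\Lambda{2\theta\delta}\Bigr)=o(1).
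\]
For the second inequality, note that the middle expression can be positive only where $b^2-\beta^2<\Lambda/(2\theta\delta)$. Finally, $\beta^2\geq b^4$ on $S$ wherever $U>0$. Thus
\begin{equation}\label{eq:term4}
-\int_{\partial\Omega}U\langle Z,\nu\rangle\leq\int_\Gamma H_--\int_SUH+o(1).
\end{equation}

Insert \eqref{eq:term1}--\eqref{eq:term4} into \eqref{eq:identity}. By \eqref{eq:mass-delta} we have $\tau\int w+\tau^2\int U\leq2\tau|\Gamma|+O(\delta)$. We conclude first that $y=O(1)$, and then that
\begin{equation}\label{eq:energy-delta}
\frac14\|Pw\|^2\leq\int_\Omega\Ric_-+\int_\Gamma H_--\int_SUH+2\tau|\Gamma|+o(1).
\end{equation}

\smallskip
\noindent\emph{Step 4: the limit.}
We now display the dependence on $\delta$. Along a subsequence, $P_\delta w_\delta$ converges weakly in $L^2(\Omega)$ to a function $\rho\geq0$. For continuous $\zeta$ we have $P_\delta\zeta\to\zeta$ uniformly. Since $w_\delta$ is bounded in $L^1$, it follows that $w_\delta\to\rho$ weakly as measures on the compact space $\Omega$. Moreover
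\[
|\nabla U_\delta|\leq w_\delta+\delta\max\omega'.
\]
So, along a further subsequence, $U_\delta$ converges in $L^1(\Omega)$ to a function $U\in H^1(\Omega)$ with $|\nabla U|\leq\rho$.

The traces converge as well. Indeed, if $\Omega_r$ denotes the closed $r$-neighborhood of $\partial\Omega$, then
\[
\int_{\partial\Omega}|U_\delta-U|\leq C\int_{\Omega_r}|\nabla(U_\delta-U)|+\frac Cr\int_\Omega|U_\delta-U|.
\]
The upper limit of the right side is at most $2C\int_{\Omega_r}\rho$, which tends to zero with $r$. Hence $U=1$ on $\Gamma$, and \eqref{eq:mass} and \eqref{eq:energy} follow from \eqref{eq:mass-delta} and \eqref{eq:energy-delta}.
\end{proof}

\section{Upper bounds on manifolds with fixed boundary}\label{sec:upper}

Here we prove Theorems \ref{thm:buser} and \ref{thm:conformal}. The first step is to attach a test function to each subset of the boundary.

\begin{proposition}\label{prop:test}
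For every set $D\subset\Sigma$ of finite perimeter there is $U\in H^1(M)$, with $0\leq U\leq1$ and $U=1$ almost everywhere on $D$, such that
\[
\int_\Sigma U\leq2|D|,\qquad\int_M|\nabla U|^2\leq4\pi\Per(D)+8\,\cK(g).
\]
\end{proposition}

The function $U$ cannot be required to vanish on most of $\Sigma\setminus D$. In a thin slab, for example, it must be close to $1$ on the part of the opposite face that lies across from $D$. This is the reason for the factor $2$.

\begin{proof}
A set of finite perimeter is an $L^1$ limit of smooth sets whose perimeters converge, and the conclusion is stable under weak limits in $H^1(M)$. So we may assume that $D$ is closed with smooth boundary.

Use Fermi coordinates $(x,t)\in\Sigma\times[0,t_0)$, and let $\varrho$ be the signed distance to $\partial D$ in $\Sigma$, positive outside $D$. Fix a smooth convex arc in the half-plane $\{\varrho\geq0\}$ which joins the half-lines $(-\infty,0]\times\{1\}$ and $(-\infty,0]\times\{3\}$ into a smooth curve. Its total curvature is $\pi$. For small $r$, let $E_r\subset M$ be the smooth body obtained from $D\times[r,3r]$ by rounding it off along $\partial D$ with this arc, scaled by $r$ in the variables $(\varrho,t)$.

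The boundary $\Gamma_r$ of $E_r$ consists of the faces $D\times\{r\}$ and $D\times\{3r\}$ and of a rim. As $r\to0$, the mean curvatures of the two faces tend to $-H$ and $H$. The rim has area $O(r)$. Its mean curvature is, up to sign and a bounded error, the curvature of the scaled arc. Therefore
\[
|\Gamma_r|=2|D|+o(1),\qquad\int_{\Gamma_r}H_-\leq\pi\Per(D)+\int_D|H|+o(1).
\]

Apply Proposition \ref{prop:cutoff} to the closure of $M\setminus E_r$, with $\Gamma=\Gamma_r$, $S=\Sigma$ and $\tau=0$, and extend the resulting function by $1$ on $E_r$. We obtain $U_r\in H^1(M)$ with $\int_\Sigma U_r\leq2|D|+o(1)$ and
\[
\frac14\int_M|\nabla U_r|^2\leq\int_M\Ric_-+\pi\Per(D)+\int_D|H|-\int_\Sigma U_rH+o(1).
\]
In particular, the energies are bounded. Since $U_r=1$ on $D\times\{r\}$, this implies $\int_D(1-U_r)^2=O(r)$. A weak limit $U$ of the $U_r$ thus equals $1$ on $D$. It remains to observe that
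\[
\int_D|H|-\int_\Sigma UH=2\int_DH_--\int_{\Sigma\setminus D}UH\leq2\int_\Sigma H_-.\qedhere
\]
\end{proof}

We have no control on where these functions are supported, and each of them may use all of the curvature of $M$. For both reasons we apply Proposition \ref{prop:test} to random unions of the sets $D_i$, rather than to the individual sets.

\begin{proof}[Proof of Theorem \ref{thm:buser}]
Let $\varepsilon_1,\dots,\varepsilon_N$ be independent random variables, equal to $1$ with probability $1/8$ and to $0$ otherwise. Let $D$ be the union of the sets $D_i$ with $\varepsilon_i=1$, and let $U$ be given by Proposition \ref{prop:test}. In this proof, norms and inner products are those of $L^2(\Sigma)$. We have $\E|D|=m/8$, so that
\[
\E\|U\|^2\leq\frac m4,\qquad\mathcal E:=\E\int_M|\nabla U|^2\leq\frac\pi2\sum_i\Per(D_i)+8\,\cK(g).
\]
Put $h=\sum_i(\varepsilon_i-\frac18)\mathbf 1_{D_i}$. Then $\langle U,h\rangle\geq|D|-\frac18\int_\Sigma U\geq\frac34|D|$. Hence
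\[
\E\langle U,h\rangle\geq\frac{3m}{32},\qquad\E\|h\|^2\leq\frac m8.
\]

Let $\phi_1,\dots,\phi_k$ be orthonormal boundary values of the first $k$ Steklov eigenfunctions, and let $\Pi$ be the orthogonal projection onto their span. By independence and Bessel's inequality,
\[
\E\|\Pi h\|^2\leq\frac18\sum_{j=1}^k\sum_{i=1}^N\langle\phi_j,\mathbf 1_{D_i}\rangle^2\leq\frac k8\max_i|D_i|\leq\frac m{64}.
\]
On the other hand, the variational principle gives $\sigma_{k+1}\|U-\Pi U\|^2\leq\int_M|\nabla U|^2$. Writing $\langle U,h\rangle=\langle U,\Pi h\rangle+\langle U-\Pi U,h\rangle$ and using the Cauchy--Schwarz inequality, we find
\[
\frac{3m}{32}\leq\frac m{16}+\Bigl(\frac{\mathcal E}{\sigma_{k+1}}\cdot\frac m8\Bigr)^{1/2}.
\]
Thus $\sigma_{k+1}m\leq128\,\mathcal E$, as claimed.
\end{proof}

For part (a) of Theorem \ref{thm:conformal} we cut the boundary by a length--area argument, in the spirit of \cite{GL}.

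\begin{proof}[Proof of Theorem \ref{thm:conformal}(a)]
Let $d=n-1$, and write $g|_\Sigma=\varphi^2g_0$, where $g_0$ has $\Ric\geq-(d-1)$ and volume $\cV$. Balls are open and refer to $g_0$, while measures refer to $g$. By the Bishop--Gromov inequality, for $r\leq1$ a ball of radius $2r$ has $g_0$-volume at most $C_nr^d$ and is covered by $N_0=N_0(n)$ balls of radius $r/2$. Put $a=|\Sigma|/(8N_0k)$.

We remove balls from $\Sigma$ one at a time, and denote by $R$ the closed set that remains. Suppose that some ball of radius at most $1$ meets $R$ in a set of measure at least $a$. Choose such a ball $B(x,r)$ whose radius is less than twice the infimum of all such radii. Then $|R\cap B(x,2r)|\leq N_0a$. By the coarea formula and H\"older's inequality, there is $t\in(r,2r)$ with
\[
\mathcal H^{d-1}\bigl(R\cap\partial B(x,t)\bigr)\leq\frac1r\int_{R\cap B(x,2r)}\varphi^{-1}\leq\frac1r(N_0a)^{\frac{d-1}d}(C_nr^d)^{\frac1d}\leq C_na^{\frac{d-1}d}.
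\]
Remove the piece $R\cap B(x,t)$. This process stops after at most $|\Sigma|/a$ steps.

At that point every unit ball meets $R$ in a set of measure less than $a$. Take a maximal $\frac12$-separated set $\{y_l\}$ in $(\Sigma,g_0)$, and choose $t_l\in(\frac12,1)$ with $\mathcal H^{d-1}(\partial B(y_l,t_l))\leq2\int_{B(y_l,1)}\varphi^{-1}$. Removing the balls $B(y_l,t_l)$ in turn exhausts $R$. The balls $B(y_l,1)$ have bounded overlap, so these cuts have total measure at most $C_n\int_\Sigma\varphi^{-1}\leq C_n|\Sigma|^{(d-1)/d}\cV^{1/d}$.

We have partitioned $\Sigma$ into sets $D_i$ of measure at most $|\Sigma|/(8k)$. The sum of their perimeters is at most twice the total measure of the cuts, so
\[
\sum_i\Per(D_i)\leq C_n|\Sigma|^{\frac{d-1}d}(k+\cV)^{\frac1d}.
\]
The result follows from Theorem \ref{thm:buser}.
\end{proof}

Every metric on $\Sigma$ satisfies the hypothesis of (a) after rescaling, so this also proves the upper bound in Theorem \ref{thm:main}. If $n=3$, then $\cV$ may be taken to be at most $2\pi b_1(\Sigma)+1$, which gives the first part of Corollary \ref{cor}.

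For part (b) we use Proposition \ref{prop:cutoff} to confine the test functions of \cite{CEG1} to a set of small volume.

\begin{proof}[Proof of Theorem \ref{thm:conformal}(b)]
Let $\tau=(k/|\Sigma|)^{1/(n-1)}$. Apply Proposition \ref{prop:cutoff} with $\Omega=M$ and $\Gamma=\Sigma$, and set $\chi=(2U-1)_+$. Then $\chi=1$ on $\Sigma$, and
\[
|\{\chi>0\}|\leq\frac{2|\Sigma|}\tau,\qquad\int_M|\nabla\chi|^2\leq16\,\cK(g)+32\tau|\Sigma|.
\]

We recall the decomposition theorem of Grigor'yan, Netrusov and Yau \cite{GNY}. Consider a metric space with precompact balls, in which every ball is covered by $N_0$ balls of half its radius, and let $\mu$ be a finite nonatomic Borel measure on it. Then for each $j\geq1$ there are $j$ annuli $A_i=\{r_i\leq\operatorname{dist}(x_i,\cdot)<R_i\}$, each carrying at least the fraction $c(N_0)/j$ of $\mu$, such that the annuli $2A_i=\{r_i/2\leq\operatorname{dist}(x_i,\cdot)<2R_i\}$ are disjoint.

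Apply this in the complete manifold with $\Ric\geq0$, with $j=2k$ and with $\mu$ the area measure of $(\Sigma,g)$. Let $\eta_i$ be the usual piecewise linear radial function that equals $1$ on $A_i$ and vanishes outside $2A_i$. Bishop's inequality and conformal invariance give $\int_M|\nabla\eta_i|^n\leq C_n$. By H\"older's inequality and the choice of $\tau$,
\[
\sum_{i=1}^{2k}\int_M|\nabla(\chi\eta_i)|^2\leq2\int_M|\nabla\chi|^2+C_nk^{\frac2n}\Bigl(\frac{|\Sigma|}\tau\Bigr)^{1-\frac2n}\leq C_n\bigl(\cK(g)+\tau|\Sigma|\bigr).
\]
At least $k$ of the functions $\chi\eta_i$ have energy at most $1/k$ times the right side. They vanish outside disjoint sets, and each satisfies $\int_\Sigma(\chi\eta_i)^2\geq c_n|\Sigma|/k$. The min-max principle completes the proof.
\end{proof}

\section{Large spectral gaps with fixed volume and optimal total curvature}\label{sec:lower}

It remains to prove the lower bound in Theorem \ref{thm:main}, so we assume $n\geq3$. We attach small handles near the boundary along the edges of an expander graph. Expanders were used to produce large Steklov eigenvalues in \cite{CG2}, and the use of thin surgeries to prescribe the topology is a standard device in spectral geometry. The point here is to remove the handles without increasing the order of the total curvature. In dimension three the cost of a surgery is proportional to the length of the curve, so we first make the curves short.

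\begin{lemma}\label{lem:surgery}
Let $\gamma$ be a finite union of disjoint embedded closed curves in the interior of $(M,g)$, with trivial normal bundles and total length $\ell$. For small $\rho>0$ one can modify $(M,g)$ within distance $2\rho$ of $\gamma$ in either of the following ways.
\begin{enumerate}[\rm(a)]
\item Given $\eta\in(0,1)$, replace $g$ by a metric $g_\rho\leq2g$ in which $\gamma$ has length $\eta\ell$.
\item Perform surgery along $\gamma$, obtaining a new manifold with a metric $g_\rho$.
\end{enumerate}
In both cases, as $\rho\to0$,
\[
\vol(g_\rho)\to\vol(g),\qquad\cK(g_\rho)\leq\cK(g)+C_n\ell\rho^{n-3}+o(1),\qquad\liminf\sigma_2(g_\rho)\geq\sigma_2(g).
\]
\end{lemma}

\begin{proof}
It suffices to describe the construction for one curve. An orthonormal normal frame gives Fermi coordinates $(x,y)\in\R/\ell\mathbb Z\times\R^{n-1}$, in which $g=dx^2+|dy|^2+O(|y|)$. Using a cutoff function on $\rho\leq|y|\leq2\rho$, make the metric equal to $dx^2+|dy|^2$ for $|y|\leq\rho$. This creates curvature $O(\rho^{-1})$ on a set of volume $O(\rho^{n-1})$, so it changes $\cK$ by $o(1)$.

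For (a), use the metric $a(y)^2dx^2+|dy|^2$. Here $\eta\leq a\leq1$, $a=\eta$ near $y=0$, $a=1$ near $|y|=\rho$, and $|\nabla^2a|\leq C_n\rho^{-2}$. Its Ricci tensor is bounded by $C_n|\nabla^2a|/a$, and its volume element is $a\,dx\,dy$. So the integral of $|\Ric|$ over the tube is at most $C_n\ell\rho^{n-3}$.

For (b), use the metric $dx^2+dr^2+\rho^2b(r/\rho)^2g_{S^{n-2}}$ for $0\leq r\leq\rho$. Here $b$ is a fixed positive function with $b(t)=t$ near $1$ and $b=1/2$ near $0$. The curvature is at most $C_n\rho^{-2}$, on a set of volume at most $C_n\ell\rho^{n-1}$. At $r=0$ attach the product of the round sphere $S^{n-2}$ of radius $\rho/2$ with a fixed nonnegatively curved disc that has a cylindrical end of circumference $\ell$. This piece has $\Ric\geq0$ and volume $O(\rho^{n-2})$.

Finally, take a sequence $\rho\to0$ along which $\sigma_2(g_\rho)$ has a finite limit $\sigma$, and normalize the corresponding eigenfunctions in $L^2(\Sigma)$. A subsequence converges weakly in $H^1_{\rm loc}(M\setminus\gamma)$ to a function $f$ with
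\[
\int_\Sigma f=0,\qquad\int_\Sigma f^2=1,\qquad\int_M|\nabla f|^2\leq\sigma.
\]
Since $\gamma$ has codimension at least two, the truncations of $f$ belong to $H^1(M)$. The Poincar\'e inequality then shows that $f$ does too. Hence $\sigma\geq\sigma_2(g)$.
\end{proof}

\begin{proposition}\label{prop:examples}
Fix $M$, $g_\Sigma$ and $V>0$. There are $c,C>0$ such that, for all small $s>0$, the manifold $M$ carries a metric $g_s$ with
\[
g_s|_\Sigma=g_\Sigma,\qquad\vol(M,g_s)=V,\qquad\cK(g_s)\leq\frac Cs,\qquad\sigma_2(M,g_s)\geq\frac cs.
\]
The boundary is totally geodesic in this metric.
\end{proposition}

\begin{proof}
Choose a metric $g_0$ of volume less than $V/2$ that equals $g_\Sigma+dt^2$ on a collar of $\Sigma$. Fix a small ball $B_*$ outside the collar, which will be left untouched until the last step. All constants below are independent of $s$.

\smallskip
\noindent\emph{Step 1: handles.}
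Let $x_1,\dots,x_N$ be a maximal $s$-separated set in $\Sigma$, so that $N$ is comparable to $s^{1-n}$. Let $T_i$ be the cylinder $B(x_i,s/2)\times[0,2s]$ with four disjoint balls of radius $s/100$ removed. These balls are placed at fixed positions in rescaled normal coordinates, in the upper half of the cylinder and away from its axis. The sets $T_i$ are disjoint. The sets $Q_i=B(x_i,s)\times[0,s]$ cover $\Sigma$ and have bounded overlap.

There is an embedded, null-homotopic closed curve $\gamma_0$ in the interior of $M$, of length at most $CNs$, which avoids the removed balls and passes through a point $p_i$ of each $T_i$. To construct it, join the points $(x_i,s/2)$ over each component of $\Sigma$ by a tree whose edges have length at most $3s$. Connect these trees by arcs of bounded length that leave the collar along the axes of the cylinders. Then go around the resulting tree, and perturb the curve so that it becomes embedded. We orient all the $T_i$ by transporting an orientation along $\gamma_0$.

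For all large $N$ there is a $4$-regular graph on $\{1,\dots,N\}$ whose spectral gap is bounded below independently of $N$ \cite{HLW}. For each of its $2N$ edges $e=ij$, attach a handle $\mathcal H_e=S^{n-1}\times[0,s]$ to one of the holes of $T_i$ and one of the holes of $T_j$, compatibly with the orientations. Give the handles a fixed model metric scaled by $s$, and join it to $g_0$ near the holes with fixed rescaled cutoff functions. The resulting manifold $(M_1,g_1)$ has curvature $O(s^{-2})$ on a region of volume $O(Ns^n)=O(s)$, and agrees with $(M,g_0)$ elsewhere. Hence $\cK(g_1)\leq C/s$.

Let $f\in C^\infty(M_1)$, and let $f_i$ be its mean over $T_i$. After rescaling by $1/s$, the sets $Q_i\cup T_i$ and $T_i\cup\mathcal H_e\cup T_j$ are uniformly bi-Lipschitz to finitely many connected model domains. The trace and Poincar\'e inequalities give
\[
\int_{B(x_i,s)}|f-f_i|^2\leq Cs\int_{Q_i\cup T_i}|\nabla f|^2,\qquad|f_i-f_j|^2\leq Cs^{2-n}\int_{T_i\cup\mathcal H_e\cup T_j}|\nabla f|^2.
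\]
Let $\bar f$ be the mean of the numbers $f_i$. The spectral gap of the graph yields
\[
\int_\Sigma|f-\bar f|^2\leq Cs\int_{M_1}|\nabla f|^2+Cs^{n-1}\sum_{e=ij}|f_i-f_j|^2\leq Cs\int_{M_1}|\nabla f|^2.
\]
Thus $\sigma_2(M_1,g_1)\geq c/s$.

\smallskip
\noindent\emph{Step 2: restoring the topology.}
Apply Lemma \ref{lem:surgery}(a) to $\gamma_0$, with $\rho\leq s$ sufficiently small, so that the length of $\gamma_0$ becomes at most $s$. This increases $\cK$ by at most $CNs\cdot s^{n-3}+1\leq C/s$, and it decreases $\sigma_2$ by at most a factor $2$.

For each edge $e=ij$, form a loop $\gamma_e$ that runs from $p_i$ through $T_i$, $\mathcal H_e$ and $T_j$ to $p_j$, and returns along $\gamma_0$. In the new metric it can be chosen of length at most $Cs$. After a small perturbation, these loops are embedded and disjoint. They preserve orientation, so their normal bundles are trivial. Apply Lemma \ref{lem:surgery}(b) to their union, again with $\rho\leq s$ sufficiently small. The total length is at most $CNs$, so we still have $\cK\leq C/s$ and $\sigma_2\geq c/s$.

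The loop $\gamma_e$ meets the middle sphere of $\mathcal H_e$ transversally in one point, and misses the middle spheres of the other handles. By the cancellation theorem \cite[Theorem 5.4]{Mi}, the resulting manifold is diffeomorphic to $M$ by a diffeomorphism that is the identity on $\Sigma$.

\smallskip
\noindent\emph{Step 3: the volume.}
For small $s$ the volume is now less than $V$. Fix a nonzero smooth function $\chi\geq0$ supported in $B_*$, and multiply the metric by $e^{a\chi}$. The volume equals $V$ for some $a\geq0$ that is bounded independently of $s$. This changes $\cK$ by a bounded amount. It does not decrease any Dirichlet energy, and hence does not decrease $\sigma_2$. The metric is still a product near $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound was proved in Section \ref{sec:upper}. For large $K$, Proposition \ref{prop:examples} with $s=C/K$ gives an admissible metric with $\sigma_k\geq\sigma_2\geq cK$. Now fix one metric $g_*$ of volume $V$ that induces $g_\Sigma$. It is admissible for all $K\geq\cK(g_*)$, and Weyl's law gives $\sigma_k(M,g_*)\geq ck^{1/(n-1)}$ for all $k\geq2$. The supremum is at least the average of these two lower bounds.
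\end{proof}

\end{document}
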